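# A short proof of the asymptotic formula for the ranks of homotopy groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Félix, Halperin and Thomas proved that, for a rationally hyperbolic finite complex of dimension $n$, the sum of the ranks of $\pi_{k+1},\dots,\pi_{k+n-1}$ is $e^{(\alpha+o(1))k}$. We deduce this from the mapping theorem by counting dimensions in the minimal Sullivan model. The proof uses neither depth nor enveloping algebras, and it needs no hypothesis on the generators of the homotopy Lie algebra. It also covers spaces of finite category.

## 1. Introduction

Throughout, $X$ is a simply connected space with finite rational Betti numbers $b_j$. Put
$$\pi_k=\pi_k(X)\otimes\mathbb Q,\qquad \pi=\bigoplus_k\pi_k,\qquad r_k=\dim\pi_k,\qquad \alpha=\limsup_k\frac{\log r_k}{k}.$$

**Theorem.** *Suppose that $\dim\pi=\infty$.*

*(a) If $H^{>n}(X;\mathbb Q)=0$, then $0<\alpha<\infty$ and*
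$$\lim_{k\to\infty}\frac1k\log\sum_{j=1}^{n-1}r_{k+j}=\alpha .$$

*(b) If $X$ has finite Lusternik–Schnirelmann category, then $0<\alpha\le\infty$, and the same formula holds with $n$ replaced by some integer $\ell\ge2$.*

### Known results

The homotopy Lie algebra $L_X$ has $(L_X)_k\cong\pi_{k+1}$. So (a) and (b) contain Theorems 1 and 2 of Félix–Halperin–Thomas [1]. Those theorems assume in addition that $\alpha<\infty$ and that the generators of $L_X$ have exponential growth rate smaller than $\alpha$.

The same authors treated Lie algebras of finite global dimension in [2]. They removed the hypothesis on generators for finite complexes in [3], and obtained explicit error terms in [4]. See [5, Ch. 12] and [6, §10] for later accounts, including the case of finite category.

As far as I know, all previous proofs pass through the enveloping algebra $UL_X$ and the theory of depth. Even the conditional proof in [1] quotes:

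- the finiteness of the depth of $L_X$, and two structure theorems for Lie algebras of finite depth;
- Babenko's comparison of the growth of $L_X$ and $UL_X$;
- the Milnor–Moore and Adams–Hilton theorems;
- a growth estimate from [8];
- a theorem of Lambrechts [10].

### What is new

The contribution is the proof, which quotes none of the results in this list. What we need of the last two items is proved directly in Lemmas 3 and 5, and the others play no role. In particular, we bypass the auxiliary Theorem 3 of [1] on abstract Lie algebras. We do not pursue the error terms of [4].

The idea is as follows. If $M$ exceeds the category, then among any $M$ independent subspaces of $\pi$, some bracket has nearly maximal rank (Lemma 1). For subspaces of a single degree, this is the classical count behind exponential growth [7, 8]. We apply it to subspaces in widely separated degrees. If the ranks $r_k$ were small on arbitrarily long intervals, we could place a subspace before each of $M$ such intervals so that every bracket lands in a degree with too little room for it (Proposition 4).

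### Background used

Let $(\Lambda V,d)$ be the minimal Sullivan model of $X$. Thus $V=V^{\ge2}$ has finite type, $dV\subset\Lambda^{\ge2}V$, $H(\Lambda V,d)=H^*(X;\mathbb Q)$, and $\pi_k=(V^k)^*$. In both (a) and (b) the rational category $\operatorname{cat}_0X$ is finite. Fix an integer $M\ge2$ with $M>\operatorname{cat}_0X$.

We use two textbook facts from 1982, both of which also underlie [1].

**Mapping theorem** ([7]; [9, §29]). *If $(\Lambda V,d)\to(\Lambda U,d)$ is a surjection of minimal Sullivan algebras, then $\operatorname{cat}(\Lambda U,d)\le\operatorname{cat}_0X$. In particular, every product of $M$ cocycles of positive degree in $\Lambda U$ is a coboundary.*

**Positivity** ([8]; [9, §33]). *If $\operatorname{cat}_0X<\infty$ and $\dim\pi=\infty$, then $\alpha>0$.*

## 2. Two dimension counts

For $x\in\pi_k$, let $\partial_x$ be the derivation of $\Lambda V$ of degree $-k$ that extends the functional $x:V\to\mathbb Q$. Let $d_jv$ be the component of $dv$ in $\Lambda^jV$. For $j\ge2$ and $x_i\in\pi_{k_i}$, define the *bracket*
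$$[x_1,\dots,x_j]\in\pi_{k_1+\dots+k_j-1},\qquad [x_1,\dots,x_j](v)=\partial_{x_1}\cdots\partial_{x_j}d_jv .$$
Up to sign, these are the usual $L_\infty$ operations. We need none of their Jacobi identities. Since all $k_i\ge2$, a bracket has larger degree than each of its arguments.

Call a graded subspace $E\subset\pi$ *closed* if it contains all brackets of its elements. Write $\langle W\rangle$ for the smallest closed subspace containing a graded subspace $W$.

Suppose $E$ is closed, and let $U=V/E^\perp$ be its graded dual. For $v\in E^\perp$, the image of $d_jv$ in $\Lambda^jU$ is killed by every $\partial_{x_1}\cdots\partial_{x_j}$ with $x_i\in E$, so it is zero. Hence $d$ descends to $\Lambda U$, and the mapping theorem applies to $(\Lambda U,d)$.

Call nonzero subspaces $W_i\subset\pi_{k_i}$, with $k_1\le k_2\le\cdots$, *independent* if
$$W_i\cap\langle W_1+\dots+W_{i-1}\rangle=0\quad\text{for all } i.$$
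For a set $I$ of at least two indices, let $[W_I]$ be the image of the bracket map $\bigotimes_{i\in I}W_i\to\pi$.

**Lemma 1.** *If $W_1,\dots,W_M$ are independent, then for some $I\subset\{1,\dots,M\}$ with $|I|\ge2$,*
$$\dim[W_I]\ \ge\ 2^{-M}\prod_{i\in I}\dim W_i .$$

*Proof.* Let $E=\langle W_1+\dots+W_M\rangle$, and let $D$ be the span of all brackets of elements of $E$. Brackets raise degree, so $D_{k_i}\subset\langle W_1+\dots+W_{i-1}\rangle$. Independence therefore gives
$$E=W_1\oplus\dots\oplus W_M\oplus D.$$
Write the dual decomposition as $U=U_1\oplus\dots\oplus U_M\oplus U'$. Since $U_i$ annihilates $D$, we have $dU_i=0$.

By the mapping theorem, the subspace $P=U_1\cdots U_M\cong U_1\otimes\dots\otimes U_M$ of $\Lambda U$ consists of coboundaries. Grade $\Lambda U$ by the number of factors from each summand of $U$, and let $p:\Lambda U\to P$ be the projection. Then $pd$ maps onto $P$.

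Since $d$ kills the $U_i$, the map $pd$ kills every monomial except possibly those of the form $uy$, where $u\in U'$ and $y\in\prod_{i\notin I}U_i$ for some $I$. On such a monomial,
$$pd(uy)=(d_Iu)\,y,$$
where $d_Iu$ is the component of $du$ in $\prod_{i\in I}U_i$. By minimality, $d_I=0$ if $|I|<2$. For $|I|\ge2$, the map $d_I$ is, up to sign, the transpose of the bracket map $\bigotimes_{i\in I}W_i\to D$. So its rank is $\dim[W_I]$. Therefore
$$\prod_{i=1}^M\dim W_i=\dim P\le\sum_{|I|\ge2}\dim[W_I]\prod_{i\notin I}\dim W_i .$$
The sum has fewer than $2^M$ terms, and the lemma follows. ∎

To find independent subspaces, we need to know that a small subspace generates little. This is the usual generating-function bound for trees.

**Lemma 2.** *Let $0<z\le1$. If a graded subspace $W\subset\pi$ satisfies $\sum_k z^k\dim (W\cap\pi_k)\le z/8$, then $\dim\langle W\rangle_k\le z^{-k}$ for all $k$.*

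*Proof.* Put $\sigma_k=\sum_{t\le k}z^t\dim\langle W\rangle_t$. We show by induction that $\sigma_k\le z/4$, starting from $\sigma_1=0$. Every element of $\langle W\rangle_{\le k}$ is a linear combination of elements of $W$ and brackets of elements of $\langle W\rangle_{\le k-1}$. Hence
$$\sigma_k\le\frac z8+\frac1z\sum_{j\ge2}\sigma_{k-1}^{\,j}\le\frac z8+\frac z{12}\le\frac z4 .\qquad∎$$

## 3. Large ranks occur with bounded gaps

We first use Lemma 1 in a single degree. This is the classical argument of [7, 8].

**Lemma 3.** *Let $0<\gamma<\alpha$. For every large $s$ there is $k\in[s/M,s]$ with $r_k\ge e^{\gamma k}$.*

*Proof.* Put $c=(4M)^{-M}$. The set $K=\{k: cr_k\ge e^{\gamma k}\}$ is nonempty because $\gamma<\alpha$.

Let $k\in K$. Then $r_k\ge M$, so $\pi_k$ contains a direct sum of $M$ subspaces, each of dimension at least $r_k/(2M)$. They are independent because brackets raise degree. By Lemma 1, $r_{jk-1}\ge cr_k^{\,j}$ for some $j\in[2,M]$. Thus
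$$cr_{jk-1}\ge(cr_k)^j\ge e^{\gamma jk},$$
and $jk-1\in K$. So $K$ meets $(k,Mk]$ whenever $k\in K$. The largest element of $K$ not exceeding $s$ is therefore at least $s/M$. ∎

Now we use Lemma 1 in widely separated degrees.

**Proposition 4.** *Let $0<\beta<\alpha$. There is $N$ such that, for every large $s$, some $k\in(s-N,s]$ has $r_k\ge e^{\beta k}$.*

*Proof.* Put $f(k)=r_ke^{-\beta k}$. Suppose the claim is false. Then for every $N$ there are arbitrarily large $s$ with $f<1$ on $(s,s+N]$.

By Lemma 3, applied with some $\gamma\in(\beta,\alpha)$, there is $\varepsilon>0$ such that
$$\max_{s/M\le k\le s}f(k)\ge3e^{\varepsilon s}\quad\text{for all large } s. \tag{1}$$

*Choice of degrees.* Put $\eta_i=(2M)^{i-M}\varepsilon$ for $1\le i\le M$. Choose integers $s_1,\dots,s_M$ in turn, with $s_i\ge Ms_{i-1}$, so that
$$f<1\quad\text{on } (s_i,\ s_1+\dots+s_i].$$
Put $T_i=e^{\eta_is_i}$. We take $s_1$ so large that (1) holds for all $s\ge s_1$ and
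$$T_1\ge(16Me^{\beta+\varepsilon})^{2M}. \tag{2}$$

Let $k_i$ be the *largest* $k\le s_i$ with $f(k)\ge3T_i$. By (1), it exists and $k_i\ge s_i/M$. In particular $k_1\le\dots\le k_M$. By the choice of $k_i$ and $s_i$,
$$f(t)<3T_i\quad\text{for } k_i<t\le s_1+\dots+s_i. \tag{3}$$

*Choice of subspaces.* We construct independent subspaces $W_i\subset\pi_{k_i}$ with
$$\dim W_i=\lceil T_ie^{\beta k_i}\rceil\le2T_ie^{\beta k_i}.$$
Suppose $W_1,\dots,W_{i-1}$ have been chosen, and put $z=e^{-\beta-\eta_i}$. For $j<i$ we have $T_j\le e^{M\eta_jk_j}\le e^{\eta_ik_j/2}$. Using $k_j\ge s_1/M$ and (2), we get
$$\sum_{j<i}z^{k_j}\dim W_j\le\sum_{j<i}2e^{-\eta_ik_j/2}\le2M\,T_1^{-1/(2M)}\le z/8 .$$
By Lemma 2,
$$\dim\langle W_1+\dots+W_{i-1}\rangle_{k_i}\le e^{(\beta+\eta_i)k_i}\le T_ie^{\beta k_i}.$$
Since $r_{k_i}\ge3T_ie^{\beta k_i}$, a complement of this subspace in $\pi_{k_i}$ has room for $W_i$.

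*The contradiction.* Take $I$ as in Lemma 1. Put $i=\max I$ and $t=\sum_{j\in I}k_j-1$. Since $|I|\ge2$, the degree $t$ lies in the range of (3). Hence
$$3T_ie^{\beta t}>r_t\ge\dim[W_I]\ge2^{-M}\prod_{j\in I}T_je^{\beta k_j}\ge2^{-M}T_1T_ie^{\beta t}.$$
So $T_1<3\cdot2^M$, contrary to (2). ∎

## 4. Proof of (a)

The length $N$ in Proposition 4 depends on $\beta$. To obtain the fixed length $n-1$, we bound each rank by the ranks that follow it. This step is due to Lambrechts [10]. We include a proof, using the Gottlieb derivations of [7].

**Lemma 5.** *If $H^{>n}(X;\mathbb Q)=0$, then $r_k<M+\sum_{j=1}^{n-1}b_{j+1}r_{k+j}$ for all $k\ge2$.*

*Proof.* Choose a linear map $h:\Lambda V\to\Lambda V$ of degree $-1$ with $dhy=y$ for every coboundary $y$. For $x\in\pi_k$, define a derivation $\theta_x$ of degree $-k$ by
$$\theta_xv=x(v)\quad(v\in V^{\le k}),\qquad \theta_xv=(-1)^kh\theta_xdv\quad(v\in V^{>k}).$$
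This recursion makes sense because $dv$ involves only generators of lower degree than $v$. The derivation $\theta_x$ depends linearly on $x$ and vanishes on $V^{<k}$.

Let $G_j\subset\pi_k$ be the space of those $x$ for which $d\theta_x=(-1)^k\theta_xd$ on $V^{\le k+j}$, and hence on $\Lambda V^{\le k+j}$. Both sides vanish on $V^{\le k}$, so $G_0=\pi_k$.

If $x\in G_{j-1}$ and $v\in V^{k+j}$, then $\theta_xdv$ is a cocycle of degree $j+1$. Moreover, $x\in G_j$ exactly when all these cocycles are coboundaries. So $G_j$ is the kernel of a linear map
$$G_{j-1}\to\operatorname{Hom}\big(V^{k+j},H^{j+1}(X;\mathbb Q)\big).$$
Therefore $G=\bigcap_jG_j$ has codimension at most $\sum_{j=1}^{n-1}b_{j+1}r_{k+j}$ in $\pi_k$.

It remains to show that $\dim G<M$. Otherwise, choose $x_1,\dots,x_M\in G$ and $v_1,\dots,v_M\in V^k$ with $x_i(v_j)=\delta_{ij}$. In the quotient $\Lambda V/(V^{<k})$ the $v_i$ are cocycles, so $v_1\cdots v_M$ is a coboundary by the mapping theorem. The $\theta_{x_i}$ descend to this quotient and preserve coboundaries. But $\theta_{x_M}\cdots\theta_{x_1}(v_1\cdots v_M)=\pm1$ is not a coboundary. ∎

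**The limit.** By positivity we may fix $\gamma\in(0,\alpha)$. Put $\ell=n$ and $w_k=\sum_{j=1}^{\ell-1}r_{k+j}$. By Lemma 5 there is a constant $C\ge0$ such that
$$r_k\le e^{\gamma k}+Cw_k\quad\text{for all large } k. \tag{4}$$
Put $u_k=w_k+e^{\gamma k}$. Since $r_k\le w_{k-1}\le r_k+w_k$, inequality (4) gives
$$r_k\le u_{k-1}\le(C+2)u_k\quad\text{for all large }k.$$

Let $\gamma<\beta<\alpha$. For large $s$, take $N$ and $k\in(s-N,s]$ as in Proposition 4. Then
$$e^{\beta(s-N)}\le r_k\le(C+2)^N\,(w_s+e^{\gamma s}).$$
As $N$ is independent of $s$ and $\gamma<\beta$, it follows that $\liminf\frac1s\log w_s\ge\beta$. This holds for every $\beta\in(\gamma,\alpha)$. The bound $\limsup\frac1s\log w_s\le\alpha$ is immediate from the definition of $\alpha$. So the limit is $\alpha$.

**Finiteness of $\alpha$.** Let $W$ be a graded complement in $\pi$ to the span of all brackets. By induction on degree, $\pi=\langle W\rangle$. The dual of $W$ is $V\cap\ker d$, which embeds in $H^*(X;\mathbb Q)$ because coboundaries are decomposable. So $W$ is finite dimensional. It lies in degrees $\ge2$, so Lemma 2 applies with $z=1/(8\dim W)$ and gives $r_k\le z^{-k}$. This completes the proof of (a). ∎

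## 5. Proof of (b)

The computation of the limit used only Proposition 4 and (4). So it suffices to prove (4), with $C=2^M$, for some $\ell\ge2$.

Suppose instead that for every $\ell\ge2$ the inequality in (4) fails for arbitrarily large $k$. We construct independent lines $W_i=\mathbb Qx_i\subset\pi_{k_i}$, for $1\le i\le M$, such that $[W_I]=0$ whenever $|I|\ge2$. This contradicts Lemma 1.

Choose $x_1\ne0$ of degree $k_1$ so large that $Me^{-\gamma k_1}\le e^{-\gamma}/8$. Given $x_1,\dots,x_{i-1}$, put $\ell=k_1+\dots+k_{i-1}$, and choose a degree $k_i>k_{i-1}$ in which (4) fails for this $\ell$.

For each nonempty subset $\{j_1<\dots<j_q\}$ of $\{1,\dots,i-1\}$, consider the map
$$x\mapsto[x_{j_1},\dots,x_{j_q},x].$$
It sends $\pi_{k_i}$ into one of $\pi_{k_i+1},\dots,\pi_{k_i+\ell-1}$, so its rank is at most $w_{k_i}$. There are fewer than $2^M$ such maps. Their common kernel therefore has dimension at least
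$$r_{k_i}-2^Mw_{k_i}>e^{\gamma k_i}.$$
On the other hand, Lemma 2 with $z=e^{-\gamma}$ gives $\dim\langle W_1+\dots+W_{i-1}\rangle_{k_i}\le e^{\gamma k_i}$. So we can choose $x_i$ in the common kernel and outside $\langle W_1+\dots+W_{i-1}\rangle$. This completes the construction and proves (b). ∎
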